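# First-order transition in the majority vote model with ancillary noise on scale-free networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-state majority vote (MV) model, with or without an ancillary noise, is thought to order continuously for every degree distribution. We prove that this is false on quenched uncorrelated networks with $P(k)\propto k^{-\gamma}$, $2<\gamma<5/2$, and large minimum degree $k_0$. A hub polarizes its neighbors and then feels a reaction field, which follows the arcsine law and makes its response convex. We derive the resulting equation of state, which is exact as $k_0\to\infty$, and locate both ends of the hysteresis loop. Their distance from $f=1/2$ is of order $k_0^{-1/(4\gamma-8)}$, with explicit constants. These results hold with no degree cutoff and with any sufficiently large one. For suitable finite cutoffs and fixed large $k_0$, we also prove that the spontaneous magnetization is either exactly zero or bounded away from zero, so the order-disorder transition is discontinuous. The proofs use no closure approximation.

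## 1. Introduction

The majority vote (MV) model [1] is a standard example of a nonequilibrium system with up-down symmetry. Each spin follows the majority of its neighbors with probability $1-f$ and opposes it otherwise. Simulations show a continuous transition on lattices and random graphs [1,2]. Vieira and Crokidakis [3] added an ancillary noise $p$, under which a spin ignores its neighbors, and raised the possibility of a first-order transition at high connectivity.

Encinas, Chen, de Oliveira and Fiore [4] studied this noisy model on networks. Extending the heterogeneous mean-field (HMF) theory of Ref. [5], they obtained the critical condition

$$(1-p)(1-2f_c)=\sqrt{\pi/2}\;\langle k\rangle/\langle k^{3/2}\rangle .$$

They concluded that the transition is continuous whatever the degree distribution. Quenched mean-field theory [6] and the later finite-size theory for $\gamma>5/2$ [7] also give a continuous transition. For unbounded degrees with $\gamma<5/2$, HMF theory predicts order at every $f<1/2$, and simulations have been read as confirming this [8].

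Discontinuous transitions have been reported when the rule is changed, by adding inertia [9,10] or more spin states [11]. Rigorous work has established non-ergodicity at small noise on trees and other nonamenable graphs [12–14], but does not address the order of the transition.

Here we prove that the unmodified model has a first-order transition on uncorrelated power-law networks with $2<\gamma<5/2$ and large minimum degree. In scaled variables, the HMF equation $u=\Lambda u^{2\gamma-4}$ must be replaced by

$$u=\Lambda\,\mathbb E\big[\operatorname{sign}(u+R)\,|u+R|^{2\gamma-4}\big],$$

where $R$ has density $1/(\pi\sqrt{1-x^2})$ on $(-1,1)$. The HMF right-hand side is concave in $u$, whereas this one is convex on $[0,1]$. In effect, the network supplies the inertia that Ref. [9] puts into the rule.

We use the dynamic cavity method, in which retarded self-interactions are familiar [15,16]; Ref. [15] treats noiseless majority dynamics on regular trees rigorously. We also use monotone and disagreement couplings [17], and the classical law of filtered dichotomous noise [18]. The new ingredients are cavity bounds that close on a single scalar, the convexity of the hub response, and a disagreement estimate with the sharp stability constant.

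Section 2 defines the model and derives the equation of state. Section 3 states and proves the theorems, and Section 4 gives the conclusions.

## 2. Model and reaction field analysis

### 2.1 The model

The spin $\sigma_i=\pm1$ flips at rate

$$w_i=\frac{1-p}{2}\Big[1-(1-2f)\sigma_iS\Big(\sum_{j\sim i}\sigma_j\Big)\Big]+\frac p2=\frac12\Big[1-\theta\sigma_iS\Big(\sum_{j\sim i}\sigma_j\Big)\Big],$$

where $S$ is the sign function, $S(0)=0$, and

$$\theta=(1-p)(1-2f)\ge0 .$$

The two noises therefore enter only through $\theta$.

We construct the dynamics as follows. Each vertex has a Poisson clock of rate one, and each ring carries a fair coin $\pm1$. With probability $\theta$ the ring is a *vote*: the spin takes the local majority value, and the coin breaks ties. Otherwise the spin takes the value of the coin. Systems that share rings and coins preserve the order of their initial and boundary conditions.

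The network is the configuration model on $N$ vertices, with independent degrees of law $P(k)\propto k^{-\gamma}$ on $k_0\le k\le k_c$. We allow $k_c=\infty$. We use only its local limit [19]: as $N\to\infty$, a ball of fixed radius around a uniform vertex converges in law to a ball in a random tree. The root of this tree has degree law $P$, and the other vertices have independent degrees of law $Q(k)=kP(k)/\langle k\rangle$.

The initial spins are independent with mean $m_0\in[0,1]$. Let $m_N(t)$ be the magnetization per spin, averaged over network and dynamics, and set

$$\overline m=\limsup_{t\to\infty}\limsup_{N\to\infty}m_N(t),\qquad \underline m=\liminf_{t\to\infty}\liminf_{N\to\infty}m_N(t).$$

Monotonicity and symmetry give $\underline m\ge0$.

Fix $2<\gamma<5/2$ and define

$$\alpha=2\gamma-4\in(0,1),\qquad \kappa=\frac{\alpha}{1+\alpha}\sqrt{\frac2\pi},\qquad c_\alpha=\frac{2^{-\alpha/2}}{\sqrt\pi}\Gamma\Big(\frac{1-\alpha}2\Big),$$

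$$\Lambda=c_\alpha\kappa^{\alpha-1}\sqrt{k_0}\,\theta^\alpha,\qquad r=\frac{\kappa\theta}{\sqrt{k_0}},\qquad m_*=\Big(1+\frac2\alpha\Big)\kappa^2\theta^2,\qquad K=k_0^{1+1/\alpha}.$$

Here $\Lambda$ is the control parameter, $r$ the response of a typical vertex to one neighbor, $m_*$ the scale of the magnetization, and $K$ the degree scale of the relevant hubs.

Throughout, $L=k_c/K\ge1$, and $\Lambda$ ranges over a compact interval $I\subset(0,\infty)$. Constants $C$ depend at most on $\gamma$ and $I$. The symbol $o(1)$ refers to $k_0\to\infty$, uniformly in $\Lambda$ and $L$. In this regime $\theta\asymp k_0^{-1/(2\alpha)}$, $r^{-2}\asymp K$ and $\theta^2/r\to0$. Moreover,

$$Q(k)=(1+o(1))\frac\alpha2k_0^{\alpha/2}k^{-1-\alpha/2},\qquad \frac\theta r(k_0r^2)^{\alpha/2}=\frac\Lambda{c_\alpha}.\tag{1}$$

### 2.2 Exact cavity bounds

Let $M_k(\mu)$ be the mean sign of a sum of $k$ independent spins of mean $\mu$. Let $S_k(\eta,\mu)$ be the same quantity with one of the spins fixed to $\eta=\pm1$. Both are nondecreasing in $\mu$, and we extend them as constants beyond $\mu=\pm1$. Counting the configurations in which one spin is decisive gives

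$$S_k(\eta,\mu)=M_k(\mu)+(\eta-\mu)B_k(\mu),\qquad M_k'=kB_k,\qquad B_k(\mu)=\beta_k(1-\mu^2)^{\lfloor(k-1)/2\rfloor},\tag{2}$$

with $\beta_k=2^{1-k}\binom{k-1}{\lfloor(k-1)/2\rfloor}\sim\sqrt{2/(\pi k)}$.

In the *cavity tree*, the root has degree $k\sim Q$. It has $k-1$ children, which are roots of independent copies of the cavity tree. Its remaining neighbor follows a prescribed piecewise constant trajectory $\eta$, the *input*.

Let $\mu^{n,\pm}_t[\eta]$ be the mean root spin, averaged also over the tree, when generation $n$ is frozen at $\pm1$. Define

$$R_t[\eta]=\int_0^te^{-(t-s)}\eta_s\,ds,$$

$$U_t=\lim_{n\to\infty}\sup_\eta\Big(\frac{\mu^{n,+}_t[\eta]}r-R_t[\eta]\Big),\qquad V_t=\lim_{n\to\infty}\inf_\eta\Big(\frac{\mu^{n,-}_t[\eta]}r-R_t[\eta]\Big).$$

These are monotone limits of uniformly Lipschitz functions of $t$. Comparing the initial means $m_0$ and $-m_0$ and using symmetry gives $|V_t|\le U_t\le1+1/r$.

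Let $\sigma^\pm$ be the trajectory of the root when the outcome of each of its votes is replaced by $\pm1$. Then $\sigma^-\le\sigma\le\sigma^+$, where $\sigma$ is the true trajectory. The key point is that $\sigma^\pm$ are independent of the tree and of all randomness below the root. Put

$$\Phi^+_t(u)=\max_{\eta=\pm1}\Big\{\frac\theta r\sum_kQ(k)\,\mathbb E\,S_k\big(\eta,r(u+R_t[\sigma^+])\big)-\eta\Big\}.$$

Define $\Phi^-_t$ in the same way with $\min$ and $\sigma^-$. Both functions are continuous and nondecreasing in $u$.

**Lemma 1.** *For all $t\ge0$,*

$$U_t\le\frac{m_0}re^{-t}+\int_0^te^{-(t-s)}\Phi_s^+(U_s)\,ds,\qquad V_t\ge\frac{m_0}re^{-t}+\int_0^te^{-(t-s)}\Phi_s^-(V_s)\,ds,\tag{3}$$

$$\limsup_Nm_N(t)\le m_0e^{-t}+\theta\int_0^te^{-(t-s)}\sum_kP(k)\,\mathbb E\,M_k\big(r(U_s+R_s[\sigma^+])\big)\,ds.\tag{4}$$

*The reverse of (4) holds with $\liminf$, $V$ and $\sigma^-$.*

*Proof.* Each child is a cavity root with input $\sigma$. Its spin lies between the spins it would have with inputs $\sigma^-$ and $\sigma^+$. Given $k$ and $\sigma^\pm$, these comparison spins are independent and identically distributed over the children. Decomposing according to the last ring of the root, we get, for either boundary condition,

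$$\mu^{n+1}_t[\eta]\le m_0e^{-t}+\theta\int_0^te^{-(t-s)}\sum_kQ(k)\,\mathbb E\,S_k\big(\eta_s,\mu^n_s[\sigma^+]\big)\,ds,\tag{5}$$

and the reverse inequality with $\sigma^-$.

Divide by $r$ and subtract $R_t[\eta]$. Bound $\mu^n_s[\sigma^\pm]$ by the supremum or infimum defining $U_s$ or $V_s$, and let $n\to\infty$. This gives (3).

In the finite network, a spin is bounded above and below by freezing the boundary of a ball around it. Local convergence and the same argument, now with $k\sim P$ children and no input, give (4) and its reverse. ∎

### 2.3 Large minimum degree

Let $\tau$ be a spin with a symmetric initial value that takes a fresh coin value at rate one. Write $R_t=R_t[\tau]$, and define

$$g(w)=\operatorname{sign}(w)|w|^\alpha,\qquad G_t(u)=\mathbb E\,g(u+R_t),\qquad U=\limsup_{t\to\infty}U_t,\qquad V=\liminf_{t\to\infty}V_t.$$

**Lemma 2.** *For $u$ in any fixed bounded subset of $[0,\infty)$,*

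$$\Phi_t^+(u)\le\Lambda G_t(u)+\delta_t,\qquad \Phi_t^-(u)\ge\Lambda G_t(u)-\delta_t-CL^{-\alpha/2},\tag{6}$$

*where $\delta_t=o(1)+C(m_0te^{-t})^\alpha$ and the $o(1)$ is uniform in $t$. Furthermore, $U\le C$ and*

$$V-o(1)\le\underline m/m_*\le\overline m/m_*\le U+o(1).\tag{7}$$

*Proof.* By (2), $|M_k(\mu')-M_k(\mu)|\le C\min(1,\sqrt k\,|\mu'-\mu|)$. Summing with (1), and using $\alpha<1$, gives

$$\frac\theta r\sum_kQ(k)\,|M_k(\mu')-M_k(\mu)|\le C\Big|\frac{\mu'-\mu}r\Big|^\alpha.\tag{8}$$

The definition of $\kappa$ gives $(\theta/r)\sum_kQ(k)\beta_k\to1$. Hence $\Phi^+_t(u)\le C(1+u^\alpha)$ for all $u\ge0$. By (3), $U\le C(1+U^\alpha)$, and so $U\le C$.

Now let $w$ be bounded. Since $k_0r^2\to0$, we have $B_k(rw)/\beta_k\to1$ whenever $k/k_0$ stays bounded. Dominated convergence gives

$$\frac\theta r\sum_kQ(k)S_k(\eta,rw)-\eta=\frac\theta r\sum_kQ(k)M_k(rw)+o(1).\tag{9}$$

Put $x=kr^2$. By (2), $M_k(rw)-\operatorname{erf}(w\sqrt{x/2})\to0$ uniformly for $x$ in compact subsets of $(0,\infty)$. The last sum in (9) is thus a Riemann sum, dominated by a multiple of the integrable function $x^{-1-\alpha/2}\min(1,\sqrt x)$. The right side of (9) therefore equals $\Lambda\tilde g(w)+o(1)$, where

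$$\tilde g(w)=\frac{\alpha}{2c_\alpha}\int_0^{k_cr^2}x^{-1-\alpha/2}\operatorname{erf}\big(w\sqrt{x/2}\big)\,dx.\tag{10}$$

With an infinite upper limit, $\tilde g=g$. To see this, write $\operatorname{erf}(w\sqrt{x/2})=\mathbb P(x\ge Z^2/w^2)$ for $w>0$ and a standard normal $Z$, and use $\mathbb E|Z|^{-\alpha}=c_\alpha$.

Since $R_t$ is symmetric, $\mathbb E\operatorname{erf}((u+R_t)\sqrt{x/2})\in[0,1]$ for $u\ge0$. Consequently,

$$G_t(u)-CL^{-\alpha/2}\le\mathbb E\,\tilde g(u+R_t)\le G_t(u).$$

Coupling $\sigma^\pm$ and $\tau$ through the same rings and coins gives

$$\mathbb E\,|R_t[\sigma^\pm]-R_t|\le\theta+m_0te^{-t}.\tag{11}$$

Equations (8) and (11), with Jensen's inequality, prove (6).

Finally, $\sum_kP(k)\sqrt k\sim\frac{\alpha+2}{\alpha+1}\sqrt{k_0}$. Dominated convergence gives $(\theta/m_*)\sum_kP(k)M_k(rw)=w+o(1)$ for bounded $w$. Inserting this into (4) and its reverse, and using (11) and $\mathbb ER_t=0$, proves (7). ∎

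### 2.4 The response of the hubs

Let $R$ have the arcsine density $1/(\pi\sqrt{1-x^2})$ on $(-1,1)$, and put $G(u)=\mathbb E\,g(u+R)$.

**Lemma 3.**

*(i) $R_t\to R$ in law, and $G_t\to G$ uniformly.*

*(ii) For $u\ge0$ we have $0\le G_t(u)\le C(1+t^{\alpha-1})u$. Moreover,*

$$\liminf_{t\to\infty,\ u\downarrow0}\frac{G_t(u)}u\ge G'(0)=\alpha\,\mathbb E|R|^{\alpha-1}=\frac{2\,\Gamma(1+\alpha/2)}{\sqrt\pi\,\Gamma((1+\alpha)/2)}.$$

*(iii) For $|u|<1$,*

$$G(u)=G'(0)\,u\;{}_2F_1\Big(\frac{1-\alpha}2,\frac{1-\alpha}2;\frac32;u^2\Big)=G'(0)\Big[u+\frac{(1-\alpha)^2}6u^3+\cdots\Big].\tag{12}$$

*There is a $u_c\ge1$ such that $G(u)/u$ is strictly increasing on $(0,u_c]$ and strictly decreasing to zero on $[u_c,\infty)$.*

*Proof.* (i) By time reversal we may realize $R_t$ as $\int_0^te^{-s}\tau_s\,ds$. This is within $e^{-t}$ of its limit $R$, and $g$ is Hölder continuous.

To identify the limit, use the stationary version of $\dot R=\tau-R$. Stationarity of $\mathbb ER^n$ and of $\mathbb E\,\tau R^{n-1}$ gives

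$$\mathbb ER^n=\mathbb E\,\tau R^{n-1},\qquad n\,\mathbb E\,\tau R^{n-1}=(n-1)\,\mathbb ER^{n-2}.$$

Together with $\mathbb ER=0$, these relations determine the moments of the arcsine law.

(ii) By symmetry, $G_t(u)/u=\mathbb E\,D(|R_t|,u)$, where

$$D(y,u)=\frac{g(y+u)-g(y-u)}{2u}.$$

Treating $u\le y/2$ and $u>y/2$ separately gives $0\le D\le2y^{\alpha-1}$. Dominated convergence yields $G'(0)$, and Fatou's lemma yields the lower limit.

It remains to bound $\mathbb E|R_t|^{\alpha-1}$. Take $\tau_0=1$, and let $T_1<T_2<\cdots$ be the flip times, which form a Poisson process of rate $1/2$. If $T_1>t$, then $R_t=1-e^{-t}$. Otherwise $R_t=1-2e^{-T_1}+b$, where $b\ge0$ depends only on $t,T_2,T_3,\dots$

In the second case, $|R_t|\le y\le1/2$ forces $e^{-T_1}\ge1/4$, and so confines $T_1$ to an interval of length at most $4y$. Given the later flips, $T_1$ is uniform on $(0,T_2)$, and $\mathbb E\,T_2^{-1}=1/2$. Hence $\mathbb P(|R_t|\le y,\,T_1\le t)\le2y$. This gives $\mathbb E|R_t|^{\alpha-1}\le C(1+t^{\alpha-1})$.

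(iii) For $\operatorname{Im}u\ge0$, let $\mathcal F(u)=\pi^{-1}\int_0^\pi(u+\cos\vartheta)^\alpha\,d\vartheta$, with the principal branch. For $\operatorname{Im}u>0$, the second $\vartheta$-derivative of the integrand has integral zero. This identity reads

$$(1-u^2)\mathcal F''+(2\alpha-1)u\mathcal F'-\alpha^2\mathcal F=0.$$

Thus $\mathcal F$ extends analytically to the unit disc, and its Taylor coefficients satisfy

$$b_{n+2}=\frac{(n-\alpha)^2}{(n+1)(n+2)}\,b_n.$$

For real $u$ we have $\mathcal F(u)-\mathcal F(-u)=(1-e^{i\pi\alpha})G(u)$, which proves (12).

All coefficients in (12) are positive, so $G(u)/u$ is strictly increasing on $(0,1]$. For $u>1$ we have $u+R>0$, so $G''<0$ and $uG'-G$ is strictly decreasing. Since $G(u)/u\to0$ at infinity, the last claim follows. ∎

The equation of state is $u=\Lambda G(u)$. Define

$$\Lambda_1=\frac{u_c}{G(u_c)},\qquad \Lambda_2=\frac1{G'(0)}.$$

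Lemma 3 shows that $\Lambda_1<\Lambda_2$. For $\Lambda<\Lambda_1$ the equation has no positive solution. For $\Lambda>\Lambda_1$, its largest solution $u_+(\Lambda)$ exceeds $u_c$.

## 3. Rigorous results and phase diagram

**Theorem 1 (equation of state and hysteresis).** *Fix $2<\gamma<5/2$, the interval $I$, and $\varepsilon>0$. There are positive constants $k_*,L_0,u_0,u_1$ such that the following holds for $k_0\ge k_*$, $L_0K\le k_c\le\infty$ and $\Lambda\in I$.*

*(a) If $\Lambda\le\Lambda_1-\varepsilon$, or if $\Lambda\le\Lambda_2-\varepsilon$ and $m_0\le u_0r$, then $\overline m\le\varepsilon m_*$.*

*(b) If $\Lambda\ge\Lambda_1+\varepsilon$ and $m_0\ge u_1r$, or if $\Lambda\ge\Lambda_2+\varepsilon$ and $m_0\ge\varepsilon r$, then $\underline m/m_*$ and $\overline m/m_*$ are both within $\varepsilon$ of $u_+(\Lambda)$.*

When $k_c<\infty$, the limit $m(t)=\lim_Nm_N(t)$ exists. For $m_0=1$ it decreases to the spontaneous magnetization $m_\infty$.

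**Theorem 2 (discontinuity on a fixed network ensemble).** *Fix $\gamma$ and $I$ as above, and $0<\varepsilon<1/2$. For sufficiently large $L_0$, the following holds.*

*(a) If $k_0$ is sufficiently large and $L_0K\le k_c\le k_0^{2/\alpha}/L_0$, then for every $\Lambda\in I$,*

$$m_\infty\le\varepsilon m_*\qquad\text{or}\qquad m_\infty\ge(u_c-\varepsilon)m_*.$$

*(b) Fix $L_1>L_0$. If $L_0K\le k_c\le L_1K$ and $k_0$ is sufficiently large, depending also on $L_1$, then the first alternative is $m_\infty=0$. In that alternative $m(t)$ decays exponentially. It also does so in both cases of Theorem 1(a), and for all $0\le\Lambda\le\Lambda_1-\varepsilon$.*

The range in (a) is nonempty because $\alpha<1$. Take $\varepsilon$ small and $I\supset[\Lambda_1-\varepsilon,\Lambda_1+\varepsilon]$. By Theorem 1, the two ends of this subinterval fall under different alternatives. Hence $m_\infty$ is a discontinuous function of the noise. In case (b), order appears by a jump from exactly zero.

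In the original variables, $\Lambda_1$ and $\Lambda_2$ correspond to

$$f_i=\frac12-\frac1{2(1-p)}\Big(\frac{\kappa^{1-\alpha}\Lambda_i}{c_\alpha}\Big)^{1/\alpha}k_0^{-1/(4\gamma-8)},\qquad i=1,2.\tag{13}$$

Up to the margins in Theorem 1, the system is disordered for $f>f_1$, bistable for $f_2<f<f_1$, and ordered for $f<f_2$. The relative width of the loop does not shrink with $k_0$:

$$\frac{1-2f_2}{1-2f_1}\ge\Big(\frac{G(1)}{G'(0)}\Big)^{1/\alpha}>1,\qquad G(1)=\frac{2^\alpha\,\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha+1)}.$$

### 3.1 Proof of Theorem 1

Taking the upper limit in (3) and using Lemmas 2 and 3 gives

$$U\le\Lambda G(U)+o(1).\tag{14}$$

If $\Lambda\le\Lambda_1-\varepsilon$, then $\Lambda G(U)\le(\Lambda/\Lambda_1)U$, so $U=o(1)$. If $\Lambda\ge\Lambda_1+\varepsilon$, then $U\le u_+(\Lambda)+o(1)$.

*Small initial bias.* Let $\Lambda\le\Lambda_2-\varepsilon$ and $m_0\le u_0r$. Then $\delta_t=o(1)$ uniformly in $t$. Let $z_t$ be the right side of the first inequality in (3). We have $z_t\ge U_t\ge0$ and $\dot z\le-z+\Phi_t^+(z)$ almost everywhere.

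Choose $c,w\in(0,1)$ such that $\Lambda G(u)\le(1-c)u$ on $[0,w]$. Choose $t_1$ such that $\Lambda|G_t-G|\le cw/2$ for $t\ge t_1$.

As long as $z\le w$, Lemma 3(ii) and Gronwall's inequality bound $z$ on $[0,t_1]$ by a constant times $u_0+o(1)$. For small $u_0$ this is below $w/2$. After $t_1$, we have $\dot z\le-cw/4+o(1)<0$ whenever $3w/4\le z\le w$. Hence $U\le w$, and (14) gives $U=o(1)$. With (7), this proves (a).

*Lower bound in (b).* By monotonicity we may take $m_0=u_1r$ in the first case and $m_0=\varepsilon r$ in the second. The error in the lower bound (6) is then $\delta=o(1)+CL_0^{-\alpha/2}$, which can be made arbitrarily small.

There are $c,v>0$ and $t_1$ such that

$$\Lambda G_t(v)\ge(1+c)v\qquad\text{for }t\ge t_1.$$

In the first case, take $v=u_c$ by Lemma 3(i), and set $u_1=2ve^{t_1}$. In the second case, Lemma 3(ii) allows every small $v$, with $c$ and $t_1$ independent of $v$, and we take $v\le\varepsilon e^{-t_1}/2$.

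Now let $z_t\le V_t$ be the right side of the second inequality in (3). It satisfies $\dot z\ge-z+\Phi^-_t(z)$. While $z\ge0$ this is at least $-z-\delta$, so $z_{t_1}\ge2v-\delta>v$. After $t_1$, we have $\dot z\ge cv/2-\delta>0$ whenever $v\le z\le(1+c/2)v$.

Thus $V\ge v$. The lower limit in (3) gives $V\ge\Lambda G(V)-\delta$. Since $\Lambda G(u)>u$ on $[v,u_+)$, it follows that $V\ge u_+-\varepsilon/2$ for small $\delta$, uniformly in $\Lambda$ by compactness. Equation (7) completes the proof. ∎

### 3.2 The spread of disagreements

From now on $k_c<\infty$. Influence then propagates at finite speed, so $\mu^{n,\pm}_t[\eta]$ converge, uniformly in $\eta$, to a common limit $\mu_t[\eta]$. This limit satisfies (5) and its reverse.

Run two ordered copies on the cavity tree with the same rings and coins. Their initial pairs are independent and identically distributed over the vertices, and disagree with probability $\iota$. Denote the root trajectories by $\sigma'\ge\sigma$.

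We call a pair of inputs $\eta'\ge\eta$ *admissible* if, at each time, it is a function of the strict past of $(\sigma',\sigma)$ and of external randomness. The external randomness must be independent of the tree and everything on it. Put

$$\Delta(t)=\mathbb P(\sigma'_t\ne\sigma_t),\qquad J(t)=\mathbb P(\eta'_t\ne\eta_t).$$

A subscript $k$ will denote conditioning on the root degree.

Write $*$ for convolution on $[0,\infty)$, and let $\varphi(t)=e^{-t/2}(1+t)^{-2}$. Splitting the integral at $t/2$ shows that

$$\varphi*\big[(1+t^{-1/2})\varphi\big]\le C\varphi.\tag{15}$$

Choose $A$ with $e^{-t}\le A\varphi(t)$, and set $h=2A\theta\varphi$. A bounded measurable function $d\ge0$ is called *valid* if

$$\Delta\le d+h*J\quad\text{for all admissible inputs.}$$

The constant $1$ is valid.

We next define an upper bound on the probability that a child $j$ is decisive at time $s$. Let $\ell$ be the time since the last vote of the root, with $\ell=s$ if there was none. Call a child $i\ne j$ *fresh* if its last ring before $s$ lies in $(s-\ell,s)$ and is not a vote. Let $n$ be the number of fresh children.

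Let $Y^+$ be $1$ plus the sum of the non-fresh spins $i\ne j$ at time $s$, computed in the upper copy with the root trajectory replaced by $\sigma'^+$. Let $Y^-$ be $-1$ plus the corresponding sum in the lower copy with $\sigma^-$. For fair coins $\xi_i$, define

$$\psi(y)=\tfrac12[S(y+1)-S(y-1)],\qquad \psi_n(y)=\mathbb E\,\psi(y+\xi_1+\dots+\xi_n),$$

$$\Pi_j(s)=\max_{y\in\mathbb Z\cap[Y^-,Y^+]}\psi_n(y).$$

The variable $\Pi_j$ does not involve the subtree of $j$ or the inputs. The binomial local limit theorem gives

$$\psi_n\le C(n+1)^{-1/2},\qquad \sup_{y\in\mathbb Z}\Big|\sqrt n\,\psi_n(y)-\sqrt{2/\pi}\,e^{-y^2/(2n)}\Big|\to0.\tag{16}$$

Set $a_k(s)=(k-1)\,\mathbb E_k\Pi_1(s)$ and $a(s)=\theta\sum_kQ(k)a_k(s)$.

**Lemma 4.** *Suppose that $k_0\ge3$, $\theta\le1/2$, and $\lambda=\theta^2\sqrt{k_c}$ is below a small absolute constant. Then $a_k(s)\le C\sqrt k\,(1+s^{-1/2})$. If $d$ is valid, then so is*

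$$\min\big(1,\;F+C\lambda\,\varphi*F\big),\qquad\text{where }F=\iota e^{-t}+e^{-t}*(ad).\tag{17}$$

*Proof.* Let $D_k(s)$ be the probability that a vote of the root at time $s$ would differ between the copies. Decomposing by the last ring gives

$$\Delta_k=\iota e^{-t}+\theta e^{-t}*D_k.$$

Pass from the lower copy's vote to the upper copy's by changing first the input and then the children, one at a time. This gives

$$D_k(s)\le J_k(s)+\sum_j\mathbb E_k\big[\psi(W_j)\mathbf 1_{E_j}\big].$$

Here $E_j$ is the event that child $j$ disagrees at time $s$. The variable $W_j$ is the sum of $\eta'_s$, the upper spins $i<j$, and the lower spins $i>j$.

Condition on everything except the last coins of the fresh children. The root has not voted since these coins were drawn. They therefore affect neither its trajectories up to time $s$, nor the inputs, nor $E_j$, nor the non-fresh spins. So $W_j$ is a sum of $n$ fair coins and a known integer, which lies in $[Y^-,Y^+]$ by monotonicity. Hence

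$$\mathbb E_k[\psi(W_j)\mathbf 1_{E_j}]\le\mathbb E_k[\Pi_j\mathbf 1_{E_j}].$$

Next condition on all randomness outside the subtree of $j$. This fixes $\Pi_j$ and makes $(\sigma',\sigma)$ an admissible input for $j$. Validity of $d$ gives

$$\mathbb E_k[\Pi_j\mathbf 1_{E_j}]\le d(s)\,\mathbb E_k\Pi_j+\int_0^sh(s-s')\,\mathbb E_k\big[\Pi_j\mathbf 1\{\sigma'_{s'}\ne\sigma_{s'}\}\big]\,ds'.\tag{18}$$

To estimate the last expectation, condition on the root's own randomness, the external randomness, and everything up to time $s-\ell$. This determines the root trajectories up to time $s$. The number $n$ remains binomial, with parameters $k-2$ and $(1-\theta)(1-e^{-\ell})$. Therefore

$$\mathbb E\big[(n+1)^{-1}\,\big|\,\cdot\,\big]\le\frac{C}{k\min(\ell,1)}.\tag{19}$$

If there is no vote in $(s',s)$, then $\ell\ge s-s'$. Thus

$$\min(\ell,1)^{-1/2}\le1+(s-s')^{-1/2}+\sum y^{-1/2},$$

where the sum runs over the votes at times $s-y\in(s',s)$ with $y<1$. This sum is independent of the state at time $s'$ and has mean at most $2\theta$. With (16), (19) and Jensen's inequality, we obtain

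$$\mathbb E_k\big[\Pi_j\mathbf 1\{\sigma'_{s'}\ne\sigma_{s'}\}\big]\le Ck^{-1/2}\big(1+(s-s')^{-1/2}\big)\Delta_k(s').$$

The same argument with $s'=0$ and no indicator gives the bound on $a_k$.

Sum (18) over $j$ and use (15). The result is

$$\Delta_k\le F_k+C\lambda\,\varphi*\Delta_k,\qquad F_k=\iota e^{-t}+\theta e^{-t}*(J_k+a_kd).$$

For small $\lambda$, iteration and (15) give

$$\Delta_k\le F_k+C\lambda\,\varphi*F_k,\tag{20}$$

with a larger $C$. Now average over $k$. The kernel acting on $J$ is at most $A\theta(1+C\lambda)\varphi\le h$, and the remaining terms are those in (17). ∎

### 3.3 Proof of Theorem 2

**Part (a).** Here $\lambda\le CL_0^{-1/2}$, so Lemma 4 applies. Take identical initial conditions, so that $\iota=0$.

The map (17) sends $d$ to a function bounded by $C\int_0^ta(s)d(s)\,ds$. Its $q$-th iterate from $d=1$ is thus at most $(C\int_0^ta)^q/q!$. Hence $d=0$ is valid. For deterministic inputs $\eta'\ge\eta$, this means

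$$0\le\mu_t[\eta']-\mu_t[\eta]\le2\big(h*\mathbf 1\{\eta'\ne\eta\}\big)(t).$$

At any time, $\sigma^+$ and $\sigma^-$ differ with probability at most $\theta$. Therefore

$$\mathbb E\big(\mu_t[\sigma^+]-\mu_t[\sigma^-]\big)\le C\theta^2=o(r).$$

At large times, $|\mu_t[\eta]|\le Cr$ by Lemma 2. Apply (9) to (5) and to its reverse, subtract, and use (8) with Jensen's inequality. This yields

$$\limsup_{t\to\infty}(U_t-V_t)\le C(\theta^2/r)^\alpha+o(1)=o(1).$$

For $m_0=1$, monotonicity gives $\mu_{t+t'}[\eta]\le\mu_t[\eta(\cdot+t')]$. Hence $U_{t+t'}\le U_t+e^{-t}$, and $U_t$ converges. It follows that $V\ge U-o(1)$, and (7) gives

$$m_\infty/m_*=U+o(1).$$

By Lemma 3(iii), we can choose $0<\varepsilon'<\min(\varepsilon,\Lambda_2-\Lambda_1)$ and $c>0$ such that

$$(\Lambda_1+\varepsilon')\,G(u)\le(1-c)u\qquad\text{on }[0,u_c-\varepsilon/2].$$

For $\Lambda\le\Lambda_1+\varepsilon'$, inequality (14) forces either $U=o(1)$ or $U>u_c-\varepsilon/2$. For $\Lambda\ge\Lambda_1+\varepsilon'$, Theorem 1(b), applied with $\varepsilon'$, gives the second alternative. This proves (a).

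**Part (b).** Error terms may now depend on $L_1$, and $\lambda\to0$. In the first alternative of (a), and in both cases of Theorem 1(a), we have shown that $U=o(1)$. In these cases $\Lambda$ is also bounded away from $\Lambda_2$ from below.

Couple the initial means $m_0$ and $-m_0$ monotonically. We claim that

$$\limsup_{s\to\infty}a(s)\le\Lambda/\Lambda_2+o(1).\tag{21}$$

Let $x=kr^2\le CL_1$. Write $o_P(1)$ for a quantity that tends to zero in probability as $s\to\infty$ and then $k_0\to\infty$, uniformly in $k$. Votes have rate $\theta\to0$, so $e^{-\ell}=o_P(1)$ and $n/k=1+o_P(1)$.

Given the root's own randomness, the summands of $Y^+$ are independent, with fresh children contributing zero. Each has second moment at most $\theta+e^{-\ell}$. A fresh spin has mean zero, so each summand has the mean of the full cavity spin, which is at most $r(U_s+R_s[\sigma'^+])$.

Chebyshev's inequality, (11) and $U=o(1)$ now give $Y^+/\sqrt k\le\sqrt x\,R_s+o_P(1)$. Spin reversal gives $Y^-/\sqrt k\ge\sqrt x\,R_s-o_P(1)$. Since $Y^-\le Y^+$, equation (16) yields

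$$\sqrt k\,\Pi_1(s)=\sqrt{2/\pi}\;e^{-xR_s^2/2}+o_P(1).$$

By (19), $\mathbb E(\sqrt k\,\Pi_1)^{3/2}\le C\,\mathbb E\min(\ell,1)^{-3/4}\le C$ for $s\ge1$. We may therefore take expectations. Equation (1) also gives

$$\theta\sum_kQ(k)\sqrt k\le C\Lambda^{1/\alpha}L_1^{(1-\alpha)/2},\tag{22}$$

with $C$ depending only on $\gamma$. Summing over $k$, we find

$$\limsup_{s\to\infty}a(s)\le\frac{\Lambda\alpha}{2c_\alpha}\int_0^\infty x^{-1-\alpha/2}\sqrt{\frac{2x}\pi}\;\mathbb E\,e^{-xR^2/2}\,dx+o(1).$$

Differentiating (10) with an infinite upper limit identifies the main term as $\Lambda\,\mathbb E\,g'(R)=\Lambda/\Lambda_2$. This proves (21).

Thus $a(s)\le\rho<1$ for all large $s$, with $\rho$ independent of $k_0$. Put $\nu=(1-\rho)/4$ and $\|d\|_T=\sup_{t\le T}e^{\nu t}d(t)$. For $d\le1$, the function (17) has norm at most

$$C_1+(1+C\lambda)\frac{\rho}{1-\nu}\,\|d\|_T,$$

where $C_1$ may depend on the model parameters but not on $T$. The coefficient of $\|d\|_T$ is less than one for large $k_0$. Iterating from $d=1$ shows that $C_2e^{-\nu t}$ is valid for some finite $C_2$.

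The derivation of (20) applies equally to a root with $k\sim P$ children and no input. The disagreement probability of that root therefore decays exponentially. By symmetry, this probability equals $m(t)$.

It remains to treat values $\Lambda\le\Lambda_1-\varepsilon$ outside $I$. By Lemma 4 and (22), there is a $\Lambda_0>0$, depending on $L_1$, such that $a(s)\le1/2$ for $s\ge1$ and $\Lambda\le\Lambda_0$. The same iteration then applies. For $\Lambda_0\le\Lambda\le\Lambda_1-\varepsilon$, we enlarge $I$ in (14), which requires only $L\ge1$, and again obtain $U=o(1)$. ∎

## 4. Conclusions

The order of the majority vote transition depends on the degree distribution, contrary to the conclusion of Ref. [4]. On quenched uncorrelated networks with $2<\gamma<5/2$, large minimum degree and sufficiently large hubs, the model shows hysteresis between the two lines (13). With the cutoffs of Theorem 2(b), its spontaneous magnetization jumps from exactly zero. The ancillary noise only rescales $1-2f$, so the result includes the original model with $p=0$.

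The cause is feedback along undirected edges, which the mean-field theories of Refs. [4–7] omit. A hub biases each neighbor by about $rR_t[\sigma]$, a filtered copy of its own past. For degrees of order $K$ and above, this bias competes with the sampling noise of the neighborhood. Its arcsine law produces the positive cubic coefficient $(1-\alpha)^2/6$ in (12), which vanishes at $\gamma=5/2$.

The results have the following limits.

- The theorems require large $k_0$, and we have not estimated how large. The jump is of order $k_0^{-1/\alpha}$.
- Without a cutoff, we prove bistability at fixed $k_0$ and a jump of the limiting curve $m/m_*$. Discontinuity at fixed $k_0$ is proved only for the cutoffs of Theorem 2.
- We do not prove that there is exactly one jump inside the small window around $\Lambda_1$.
- The limit $N\to\infty$ is taken first, so we do not determine which state dominates the stationary law of a finite network inside the loop.
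- We make no claim for $\gamma\ge5/2$, which includes the Barabási–Albert networks simulated in Ref. [4].
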